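\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Natural}{\mathbb N}
\newcommand{\Real}{\mathbb R}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\Free}{{\mathcal F}}
\newcommand{\Ball}{{\mathcal B}}
\newcommand{\Edges}{{\mathcal E}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Octahedrality in vector-valued Lipschitz-free spaces]{The long trapezoid property and octahedrality in vector-valued Lipschitz-free spaces}
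\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Banach spaces $X$ for which the long trapezoid property of a metric space $M$ forces the norm of $\Free(M,X)$ to be octahedral: either $X$ has a one-dimensional $L$-summand, or no assumption on $M$ is needed at all. Among reflexive spaces we find exactly those $X$ for which this property characterises octahedrality. We also describe the metric spaces which work for every $X$, and we find two octahedral Lipschitz-free spaces whose projective tensor product is not octahedral.
\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $M$ and a Banach space $X$, the vector-valued Lipschitz-free space $\Free(M,X)=\Free(M)\pten X$ is the natural predual of the space of Lipschitz maps from $M$ to $X^*$ (see Section~\ref{s:prelim}). A Banach space $Y$, or its norm, is called \emph{octahedral} if for all $y_1,\ldots,y_n\in S_Y$ and $\varepsilon>0$ some $y\in S_Y$ satisfies
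\[
\norm{y_i+y}>2-\varepsilon\qquad(1\leq i\leq n).
\]
Proch\'azka and Rueda Zoca \cite[Theorem 3.1]{pr} proved that $\Free(M)=\Free(M,\Real)$ is octahedral exactly when $M$ has the \emph{long trapezoid property} (LTP). Later Ostrak \cite{ost} characterised the weak$^*$ symmetric strong diameter two property of $\Lip(M)$ by a strong version of the LTP (the SLTP), and Haller, Kaasik and Ostrak \cite{hko} showed that neither condition makes $\Free(M)^{**}$ octahedral.

Less is known for a general $X$, because vector-valued Lipschitz maps need not extend with the same constant. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{blr18} showed, under an extension hypothesis, that $\Free(M,X)$ is octahedral when $M$ is unbounded or not uniformly discrete. They asked whether this hypothesis can be removed, and whether $\Free(M,X)$ is octahedral whenever $\Free(M)$ is \cite[Question 3.2]{blr18}. Medina and Rueda Zoca \cite{mr} answered the first question affirmatively. The second one asks whether the LTP is sufficient for every $X$, and as far as we know it has remained open.

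In this paper we find the exact range of $X$ for which it is. Theorem~\ref{t:main} states that the LTP implies the octahedrality of $\Free(M,X)$ if and only if $X$ has a one-dimensional $L$-summand or $\Free(M,X)$ is octahedral for all $M$. The answer is the same for the SLTP. In particular the second question has a negative answer, already for the Euclidean plane (Example~\ref{e:plane}). The main tool is an intersection property of balls which holds in $X^*$ as soon as $X$ has no $L$-summand isometric to an $L_1$-space (Proposition~\ref{p:balls}).

We then study the converse implication. Theorem~\ref{t:range} describes the reflexive spaces $X$ for which $\Free(M,X)$ is octahedral precisely when $M$ has the LTP. In finite dimensions these are the spaces with a one-dimensional $L$-summand, the case $X=\Real$ being the theorem of \cite{pr}. The description covers some non-reflexive spaces too, but for an arbitrary $X$ we only prove that its conditions are necessary.

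The second question of \cite{blr18} is a special case of \cite[Question 4.4]{llr1}, which asks whether octahedrality passes from a factor to a projective tensor product; see \cite{llr2} for positive results. Hamad \cite{ham} has recently constructed a space with the Daugavet property whose projective tensor square fails that property. By \cite{mr}, such a space cannot be Lipschitz-free. For octahedrality, in contrast, we obtain a counterexample in which both factors are octahedral Lipschitz-free spaces (Corollary~\ref{c:tensor}).

Finally, Theorem~\ref{t:universal} characterises the metric spaces $M$ such that $\Free(M,X)$ is octahedral for every $X$. The infinite equilateral space is not one of them.

\section{Notation and preliminary results}\label{s:prelim}

Banach spaces are real and non-zero, and metric spaces have at least two points. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $S(x,\delta)=\{y\in B_{X^*}:\pair{y}{x}>1-\delta\}$ for $x\in S_X$ and $\delta>0$. A projection $Q$ on $X$ is an \emph{$L$-projection} if $\norm{x}=\norm{Qx}+\norm{x-Qx}$ for all $x$, and its range is then an \emph{$L$-summand}. By an \emph{$L_1$-summand} we mean a non-zero $L$-summand which is isometric to $L_1(\mu)$ for a finite measure $\mu$.

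The dual of $\Free(M,X)$ is the space $\Lip(M,X^*)$ of Lipschitz maps vanishing at a base point $0$. When $X$ is understood, $\Ball(M)$ denotes its unit ball with the weak$^*$ topology. We regard the elements of $\Ball(M)$ as $1$-Lipschitz maps $g:M\to X^*$ modulo constants. The topology is then generated by the functions $g\mapsto\pair{g(p)-g(q)}{x}$. The elements $(\delta_p-\delta_q)/d(p,q)$ of $\Free(M)$ are called \emph{molecules}.

The space $M$ has the LTP if for every finite $N\subset M$ and $\varepsilon>0$ there are $u\neq v$ in $M$ with
\[
(1-\varepsilon)(d(p,q)+d(u,v))\leq d(p,u)+d(q,v)\qquad(p,q\in N).
\]
It has the SLTP if $u$ and $v$ can be chosen to satisfy in addition
\[
(1-\varepsilon)(d(p,q)+d(p',q')+2d(u,v))\leq d(p,u)+d(q,u)+d(p',v)+d(q',v)
\]
for $p,q,p',q'\in N$. Both inequalities are consequences of
\begin{equation}\label{eq:sltp}
d(p,q)+d(u,v)\leq d(p,w)+d(q,w')\qquad(p,q\in N,\ w,w'\in\{u,v\}).
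\end{equation}

Besides \cite[Theorem 3.1]{pr}, we will use three known facts about octahedrality. An $\ell_1$-sum of two spaces is octahedral if and only if one of them is \cite[Proposition 3.7]{pr}. If $M$ is unbounded, then $\Free(M,X)$ is octahedral for every $X$ \cite[Theorem 2]{mr}. If $Y$ is octahedral, then every average of finitely many non-empty relatively weak$^*$ open subsets of $B_{Y^*}$ has diameter two (combine \cite[Theorem 2.1]{blr14} with the weak$^*$ version of \cite[Lemma II.1]{ggms}).

\begin{definition}
Let $\mathcal U$ be a finite family of non-empty open subsets of $\Ball(M)$ and let $0<\delta<1$. We say that $\mathcal U$ \emph{$\delta$-blocks} a pair $(p,q)$ of distinct points if for every $x\in S_X$ there is $U\in\mathcal U$ such that
\[
\pair{g(p)-g(q)}{x}\leq(1-\delta)d(p,q)\qquad\text{for all }g\in U.
\]
\end{definition}

A set of pairs is \emph{norming} if the Lipschitz constant of every map from $M$ to a Banach space can be computed on these pairs. The next lemma is a variant of \cite[Proposition 3.2]{pr}.

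\begin{lemma}\label{l:block}
Let $\Gamma$ be a norming set of pairs, for instance the set of all pairs. Then $\Free(M,X)$ fails to be octahedral if and only if, for some $\delta$, one finite family $\delta$-blocks every pair in $\Gamma$.
\end{lemma}

\begin{proof}
Assume that $\Free(M,X)$ is octahedral and take $\mathcal U=\{U_1,\ldots,U_n\}$ and $\delta$. There are $g_i,g_i'\in U_i$ with $\norm{\sum_i(g_i-g_i')}>2n-\delta$, and this inequality is witnessed by some $(p,q)\in\Gamma$ and $x\in S_X$. Hence $\pair{g_i(p)-g_i(q)}{x}>(1-\delta)d(p,q)$ for every $i$, so $(p,q)$ is not $\delta$-blocked.

Conversely, assume that no family blocks all of $\Gamma$. Given norm-one elements $\mu_1,\ldots,\mu_n$ and $\delta$, consider the slices $S(\mu_i,\delta)$. A pair which they do not $\delta$-block provides a molecule $m$ and $x\in S_X$ with $\norm{\mu_i+m\otimes x}>2-2\delta$ for every $i$.
\end{proof}

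Our metric spaces will be built by gluing. Fix a metric space $K$ and $a,b\in K$ with $d(a,b)=1$. Let $\Edges$ be a family of pairs of distinct points of a metric space $S$. For each $e=(s,s')$ in $\Edges$ take a copy $K_e$ of $K$, multiply its metric by $d(s,s')$, and identify $a$ with $s$ and $b$ with $s'$. We call $s$ and $s'$ the \emph{ends} of $K_e$. Let $S[\Edges]$ be the resulting union with the shortest path metric. Thus $S$ and each $K_e$ keep their metrics, and
\begin{equation}\label{eq:glue}
d(p,q)=\min\{d(p,s)+d(s,q),\ d(p,s')+d(s',q)\}\qquad(p\in K_e,\ q\notin K_e).
\end{equation}

\begin{lemma}\label{l:glue}
The space $S[\Edges]$ has the following properties.
\begin{enumerate}
\item\label{glue1} The pairs contained in $S$ or in a single $K_e$ form a norming set.
\item\label{glue2} Every $1$-Lipschitz map from $S$, or from one $K_e$, to a Banach space has a $1$-Lipschitz extension to $S[\Edges]$.
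\item\label{glue3} If a finite family $\delta$-blocks all pairs of $K$, then for each $e$ some finite family of open subsets of $\Ball(S[\Edges])$ $\delta$-blocks all pairs of $K_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (\ref{glue1}) follows from \eqref{eq:glue}. By McShane's theorem, a $1$-Lipschitz map defined on two points extends to any larger metric space, with values in a segment. Apply this first to $S$, if the map is given on $K_e$, and then to each remaining copy. Together with (\ref{glue1}) this gives (\ref{glue2}). Consequently $g\mapsto g|_{K_e}/d(s,s')$ is a continuous map of $\Ball(S[\Edges])$ onto $\Ball(K)$, and (\ref{glue3}) follows by taking preimages.
\end{proof}

\section{Main results}\label{s:main}

Our main result says that, in the absence of a one-dimensional $L$-summand, the LTP is sufficient only when it is superfluous.

\begin{theorem}\label{t:main}
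For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item\label{main1} $\Free(M,X)$ is octahedral for every metric space $M$ with the LTP.
\item\label{main2} $\Free(M,X)$ is octahedral for every metric space $M$ with the SLTP.
\item\label{main3} $X$ has a one-dimensional $L$-summand, or $\Free(M,X)$ is octahedral for every metric space $M$.
\end{enumerate}
\end{theorem}

On the real line, finitely many intervals which pairwise overlap in length $\kappa$ have a common part of length at least $\kappa$. This is the reason why the LTP works for scalar functions. The proof of Theorem~\ref{t:main} rests on the next proposition, according to which the opposite happens in $X^*$ unless $X$ has an $L_1$-summand. It is related to the classical descriptions of $L_1$-preduals by intersections of balls \cite{lin} and by odd boundary measures \cite{laz}.

\begin{proposition}\label{p:balls}
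Assume that $X$ has no $L_1$-summand. Given a finite set $F\subset X$ and $\eta,\kappa>0$, there are finitely many $y_j\in X^*$ and $r_j>0$ such that:
\begin{enumerate}
\item\label{balls1} $\norm{y_j}\leq r_j$ for all $j$.
\item\label{balls2} $\norm{y_j-y_k}\leq r_j+r_k-\kappa$ for all $j,k$. In particular $r_j\geq\kappa/2$.
\item\label{balls3} If $y\in X^*$ and $\norm{y-y_j}\leq r_j$ for all $j$, then $\abs{\pair{y}{x}}<\eta$ for all $x\in F$.
\end{enumerate}
\end{proposition}

We need a lemma from $M$-structure theory, which is presumably known. An operator $T$ on a real Banach space $Y$ is \emph{$M$-bounded} if there is $c>0$ such that, for each $y\in Y$, every ball containing $\pm cy$ contains $Ty$. These operators form the centralizer of $Y$ \cite{ae}, and when $Y$ is a dual space they are all weak$^*$ continuous \cite{cer}; see also \cite[Section I.3]{hww}.

\begin{lemma}\label{l:invariant}
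Every $L$-projection $Q$ on $X^{**}$ maps $X$ into $X$.
\end{lemma}

\begin{proof}
Let $\Pi:X^{***}\to X^*$ be the restriction map and put $T=\Pi Q^*|_{X^*}$. Suppose that the ball of $X^*$ with centre $z$ and radius $r$ contains $\pm y$, and hence $0$. Since $Q$ is an $L$-projection,
\[
\norm{Ty-z}\leq\norm{Q^*(y-z)-(I-Q^*)z}\leq\max\{\norm{y-z},\norm{z}\}\leq r.
\]
So $T$ is $M$-bounded, and therefore weak$^*$ continuous. For $x\in X$, the functional $Qx:y\mapsto\pair{Ty}{x}$ is thus weak$^*$ continuous on $X^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:balls}]
By scaling we may take $\kappa=1$. We may also assume that $F=\{x_1,\ldots,x_n\}$ is symmetric and contains a non-zero vector. Let $\Omega$ be $B_{X^{**}}$ with the weak$^*$ topology, and view the elements of $X^*$ as functions on $\Omega$. For a Radon measure $\mu$ on $\Omega$, define $R\mu\in X^{**}$ by $\pair{R\mu}{y}=\int y\,d\mu$, so that $\norm{R\mu}\leq\norm{\mu}$.

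We use two facts from Choquet theory \cite[Section I.4]{alf}. Every point of $\Omega$ is the barycentre of a maximal probability measure. Moreover, by Mokobodzki's criterion, a positive measure $\lambda$ is maximal if and only if $\int\hat\psi\,d\lambda=\int\psi\,d\lambda$ for all $\psi\in C(\Omega)$. Here $\hat\psi$ is the infimum of the majorants of $\psi$ of the form $r+y$, with $r\in\Real$ and $y\in X^*$. In particular, maximality is preserved by sums, by the reflection $\omega\mapsto-\omega$, and by passing to absolutely continuous positive measures.

Let $\mathcal M$ be the vector space of the measures $\mu$ which are odd, that is $\mu(-A)=-\mu(A)$, and such that $\abs{\mu}$ is maximal. Taking odd parts of maximal measures, we see that each $\xi\in X^{**}$ equals $R\mu$ for some $\mu\in\mathcal M$ with $\norm{\mu}=\norm{\xi}$. Choose $\mu_k\in\mathcal M$ with $R\mu_k=x_k$ and put $\sigma=\sum_k\abs{\mu_k}$. For $\mu\in\mathcal M$, let $D\mu$ be the density of the absolutely continuous part of $\mu$ with respect to $\sigma$. As $\sigma$ is even, we can take $D\mu$ to be an odd function. Write $\mathcal N=\{\nu\in\mathcal M:R\nu=0\}$.

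We claim that
\begin{equation}\label{eq:inf}
\inf_{\nu\in\mathcal N}\sigma\{D\nu=0\}=0.
\end{equation}
Suppose not. Given $\nu,\nu'\in\mathcal N$, for all but countably many $t$ the zero set of $D(\nu+t\nu')$ is, up to a null set, the intersection of those of $D\nu$ and $D\nu'$. So the zero sets along a minimising sequence intersect in a symmetric Borel set $H$, with $\sigma(H)>0$, on which $D\nu=0$ almost everywhere for each $\nu\in\mathcal N$. Since $\sum_k\abs{D\mu_k}=1$ almost everywhere, after shrinking $H$ and renumbering we may assume that $\phi=D\mu_1$ has no zero on $H$.

For a symmetric Borel set $A\subset H$ and $\mu\in\mathcal M$, put $\mu_A=\chi_A(D\mu)\sigma\in\mathcal M$. This measure depends only on $R\mu$. Hence $Q_A(R\mu)=R\mu_A$ defines a linear projection on $X^{**}$. If $R\mu=\xi$ and $\norm{\mu}=\norm{\xi}$, then
\[
\norm{\xi}=\norm{\mu_A}+\norm{\mu-\mu_A}\geq\norm{Q_A\xi}+\norm{\xi-Q_A\xi}\geq\norm{\xi}.
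\]
Thus $Q_A$ is an $L$-projection and $\norm{Q_A\xi}=\norm{\mu_A}$. Every odd function on $H$ is the product of $\phi$ and an even function. It follows that $\beta\mapsto R(\beta\phi\chi_H\sigma)$ is an isometry onto the range of $Q_H$ from the $L_1$-space of the measure $\abs{\phi}\sigma$ on the symmetric Borel subsets of $H$. It sends $\chi_A$ to $Q_Ax_1$, which belongs to $X$ by Lemma~\ref{l:invariant}. So the range of $Q_H$ lies in $X$ and is an $L_1$-summand of $X$. This contradiction proves \eqref{eq:inf}.

Choose $\nu\in\mathcal N$ with $\sigma\{D\nu=0\}<\eta/2$, and let $\gamma$ be an odd Borel density of $\nu$ with respect to $\sigma+\abs{\nu}$. Then $\sigma\{\gamma=0\}<\eta/2$. For $t>0$ put
\[
\lambda_k=2(\mu_k+t\nu)^+,\qquad\lambda=\lambda_1+\cdots+\lambda_n.
\]
These measures are maximal, and $R\lambda_k=x_k$ because $\mu_k+t\nu$ is odd. By dominated convergence, $\lambda\{\gamma<0\}\to0$ as $t\to\infty$, while $\lambda\{\gamma=0\}\leq2\sigma\{\gamma=0\}<\eta$. Hence we can fix $t$ and a compact set $C\subset\{\gamma>0\}$ with $\lambda(\Omega\setminus C)<\eta$.

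Since $C$ and $-C$ are disjoint, there is a continuous $\psi_0:\Omega\to[0,1]$ equal to $0$ on $C$ and to $1$ on $-C$. The function $\psi(\omega)=\frac12(\psi_0(\omega)+1-\psi_0(-\omega))$ satisfies
\[
\psi\geq0,\qquad\psi(\omega)+\psi(-\omega)=1,\qquad\int\hat\psi\,d\lambda=\int\psi\,d\lambda<\eta.
\]
By monotone convergence for decreasing nets of continuous functions, there are finitely many majorants $h_j=r_j+y_j$ of $\psi$ with $\int\min_jh_j\,d\lambda<\eta$. Now $h_j\geq0$ gives (\ref{balls1}), and $h_j(\omega)+h_k(-\omega)\geq1$ gives (\ref{balls2}). If $y$ is as in (\ref{balls3}), then $y\leq\min_jh_j$ on $\Omega$, whence
\[
\pair{y}{x_k}=\int y\,d\lambda_k\leq\int\min_jh_j\,d\lambda<\eta
\]
for each $k$. As $F$ is symmetric, (\ref{balls3}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(\ref{main3}) $\Rightarrow$ (\ref{main1}): If $X=\Real\oplus_1W$, then $\Free(M)$ is an $L$-summand of $\Free(M,X)$, and it is octahedral when $M$ has the LTP \cite[Theorem 3.1]{pr}.

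(\ref{main1}) $\Rightarrow$ (\ref{main2}) is obvious.

(\ref{main2}) $\Rightarrow$ (\ref{main3}): Assume that $X$ has no one-dimensional $L$-summand and that $\Free(K,X)$ is not octahedral for some metric space $K$. We will construct a metric space $M$ with the SLTP such that $\Free(M,X)$ is not octahedral.

Observe first that $X$ has no $L_1$-summand. Indeed, if $L_1(\mu)$ were one, then $\mu$ would be atomless. The space $L_1(\mu,\Free(K))$ would then be octahedral, as one sees by using functions supported on sets of small measure, and it is an $L$-summand of $\Free(K,X)$.

The space $K$ is bounded by \cite{mr}. Joining three rescaled copies of $K$ end to end replaces $\Free(K,X)$ by an $\ell_1$-sum of three copies of itself. So we may assume that $K$ contains points $a,u_0,v_0,b$ which are isometric, in this order, to $0,\frac13,\frac23,1$. Put $\Delta=\diam K\geq1$.

By Lemma~\ref{l:block}, some family $\{W_1,\ldots,W_n\}$ $\delta$-blocks all pairs of $K$. Pick maps $f_i\in W_i$. There are non-empty finite sets $P\subset K$ and $F\subset X$, and $\eta>0$, such that every $1$-Lipschitz map $g:K\to X^*$ with
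\begin{equation}\label{eq:near}
\abs{\pair{g(p)-f_i(p)}{x}}<\eta\qquad(p\in P,\ x\in F)
\end{equation}
belongs to $W_i$. Let $y_j$ and $r_j$ be given by Proposition~\ref{p:balls} for $F$, $\eta$ and $\kappa=20\Delta/\delta$.

\emph{Step 1: the space $M$.} Let $G=\{a_k,b_k:k\in\Natural\}$ be the complete bipartite graph whose set of edges is $\Edges_1=\{(a_k,b_l):k,l\in\Natural\}$, with its path metric. Put $M_1=G[\Edges_1]$. Then $\diam M_1\leq2\Delta+2\leq4\Delta$. The map $\tau:M_1\to K$ which identifies each copy with $K$ is $1$-Lipschitz by Lemma~\ref{l:glue}(\ref{glue1}).

Let $Z$ be a finite set of new points $z_{p,j}$, one for each $p\in P$ and each $j$. On $M_2=M_1\cup Z$ define
\begin{align*}
d(z_{p,j},q)&=r_j+d(p,\tau(q))&&(q\in M_1),\\
d(z_{p,j},z_{p',k})&=r_j+r_k-\kappa/2&&(z_{p,j}\neq z_{p',k}).
\end{align*}
This is a metric. For triangles with one vertex in $Z$, use that $\tau$ is $1$-Lipschitz and that $2r_j\geq\kappa\geq\diam M_1$. For those with two vertices in $Z$, use that $2r_k-\kappa/2\geq\Delta$. On $Z$ itself, $d$ is the distance between the tips of a star with legs of lengths $r_j-\kappa/4>0$.

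Finally, let $\Edges_2$ contain one pair for each two-point subset of $Z\cup\{a_1\}$, and put $M=M_2[\Edges_2]$.

\emph{Step 2: $M$ has the SLTP.} Let $N\subset M$ be finite. Choose $m\geq2$ such that $N$ is covered by $S=Z\cup\{a_k,b_k:k<m\}$ together with the copies of $K$ having both ends in $S$. Let $u$ and $v$ be the copies of $u_0$ and $v_0$ in $K_{(a_m,b_m)}$, so that $d(u,v)=\frac13$. We verify \eqref{eq:sltp}.

If $p$ lies in a copy with both ends in $S$, then $d(p,w)=d(p,s)+d(s,w)$ for one of its ends $s$, and the same applies to $q$. By the triangle inequality it is therefore enough to consider $p,q\in S$. Note that each point of $S\cap G$ is at distance at least $\frac43$ from $u$ and from $v$. By symmetry there are three cases.
\begin{itemize}
\item If $p,q\in G$, then $d(p,q)\leq2$ and $d(p,w)+d(q,w')\geq\frac83$.
\item If $p\in Z$ and $q\in G$, then $d(p,q)\leq d(p,w)+d(\tau(w),\tau(q))\leq d(p,w)+\frac23$ and $d(q,w')\geq\frac43$.
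\item If $p,q\in Z$, then $d(p,q)+\kappa/2\leq d(p,w)+d(q,w')$.
\end{itemize}
In each case \eqref{eq:sltp} holds.

\emph{Step 3: one family blocks all the copies in $M_1$.} Define $\tilde f_i=f_i\circ\tau$ on $M_1$ and $\tilde f_i(z_{p,j})=f_i(p)+y_j$. By (\ref{balls1}) and (\ref{balls2}) of Proposition~\ref{p:balls},
\begin{align*}
\norm{\tilde f_i(z_{p,j})-\tilde f_i(q)}&\leq r_j+d(p,\tau(q))\qquad(q\in M_1),\\
\norm{\tilde f_i(z_{p,j})-\tilde f_i(z_{p',k})}&\leq\Delta+r_j+r_k-\kappa\leq r_j+r_k-\kappa/2.
\end{align*}
So $\tilde f_i$ is $1$-Lipschitz on $M_2$, and Lemma~\ref{l:glue}(\ref{glue2}) extends it to an element of $\Ball(M)$.

We claim that $\tilde f_i$ has an open neighbourhood $U_i$ such that $g|_{K_e}\in W_i$ for all $g\in U_i$ and all $e\in\Edges_1$. Otherwise there are a net $g_\alpha\to\tilde f_i$, normalised by $g_\alpha(a_1)=\tilde f_i(a_1)$, and edges $e_\alpha$ such that \eqref{eq:near} fails for $g_\alpha|_{K_{e_\alpha}}$. Passing to a subnet, it always fails at the same $p\in P$ and $x\in F$. Let $p_\alpha$ be the copy of $p$ in $K_{e_\alpha}$. The net $g_\alpha(p_\alpha)-f_i(p)$ is bounded, so we may assume that it converges weak$^*$ to some $y$, and then $\abs{\pair{y}{x}}\geq\eta$. On the other hand, for each $j$,
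\[
\norm{g_\alpha(p_\alpha)-g_\alpha(z_{p,j})}\leq r_j\qquad\text{and}\qquad g_\alpha(z_{p,j})\xrightarrow{\ w^*\ }f_i(p)+y_j.
\]
Hence $\norm{y-y_j}\leq r_j$ for all $j$, which contradicts Proposition~\ref{p:balls}(\ref{balls3}). The claim shows that $\{U_1,\ldots,U_n\}$ $\delta$-blocks all pairs of $K_e$, for every $e\in\Edges_1$.

\emph{Step 4: $\Free(M,X)$ is not octahedral.} Since $\Edges_2$ is finite, Lemma~\ref{l:glue}(\ref{glue3}) lets us enlarge $\{U_1,\ldots,U_n\}$ to a finite family $\mathcal U$ which also $\delta$-blocks all pairs of $K_e$ for every $e\in\Edges_2$. Take $z\in Z$, $q\in M_1$ and $x\in S_X$. The pair $(z,a_1)$ is $\delta$-blocked, so there is $U\in\mathcal U$ such that all $g\in U$ satisfy
\begin{align*}
\pair{g(z)-g(q)}{x}&\leq(1-\delta)d(z,a_1)+d(a_1,q)\\
&\leq(1-\delta)d(z,q)+5\Delta\leq(1-\delta/2)d(z,q).
\end{align*}
In the last step we used that $d(z,q)\geq\kappa/2=10\Delta/\delta$.

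Thus $\mathcal U$ $\frac\delta2$-blocks the pairs in $Z\times M_1$ and the pairs lying in a single copy of $K$. These pairs form a norming set, by two applications of Lemma~\ref{l:glue}(\ref{glue1}) and because the edges of $G$ are norming for $G$. Lemma~\ref{l:block} finishes the proof.
\end{proof}

\begin{remark}\label{r:countable}
The space $M$ above is countable whenever $K$ is. If $X$ is not octahedral, for instance if it contains no copy of $\ell_1$, we may start from a two-point space $K$. For such $X$ the LTP is therefore sufficient if and only if $X$ has a one-dimensional $L$-summand. When there is no such summand, a counterexample is obtained by adding finitely many points to a subdivision of the graph $G$.
\end{remark}

For some planes there is a much simpler counterexample. It can be compared with the example at the end of \cite[Section 2]{blr18}, where the values of a map are also forced by finitely many points, but where the metric space fails the LTP.

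\begin{example}\label{e:plane}
Let $M=\{p_1,p_2,p_3\}\cup\{q_k:k\in\Natural\}$, where for $i\neq j$ and $k\neq l$
\[
d(p_i,p_j)=\sqrt3,\qquad d(p_i,q_k)=1,\qquad d(q_k,q_l)=2-\sqrt3.
\]
Any two of the points $q_k$ outside $N$ satisfy \eqref{eq:sltp}, so $M$ has the SLTP.

Let $X$ be a two-dimensional space containing $x_1,x_2,x_3\in S_X$ with sum zero. Assume that they are normed by $y_1,y_2,y_3\in S_{X^*}$ with $\norm{y_i-y_j}\leq\sqrt3$. The Euclidean plane is such a space. So is $\Free(T)$, where $T=\mathbb Z/3\mathbb Z$ has all non-zero distances equal to $1$: take $x_i=\delta_i-\delta_{i+1}$ and $y_i=\frac12(\chi_{\{i\}}-\chi_{\{i+1\}})$, for which $\norm{y_i-y_j}\leq\frac32$. We show that $\Free(M,X)$ is not octahedral.

Define $f\in\Ball(M)$ by $f(p_i)=y_i$ and $f(q_k)=0$. For $g\in\Ball(M)$, the sum $\sum_i\pair{g(p_i)-g(q_k)}{x_i}$ does not depend on $k$, and it equals $3$ for $g=f$. If it exceeds $3-\alpha$, then each term lies in $(1-\alpha,1]$, so $\abs{\pair{g(q_k)-g(q_1)}{x_i}}<\alpha$ for all $i$ and $k$. The vectors $x_i$ span $X$ and $M$ is uniformly discrete. Therefore, by requiring also that $g(p_i)-g(q_1)$ be close to $y_i$, we obtain open neighbourhoods of $f$ of arbitrarily small diameter. This excludes octahedrality.
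\end{example}

\begin{corollary}\label{c:tensor}
There are countable metric spaces $M$ and $M'$ with the SLTP such that $\Free(M')\pten\Free(M)$ is not octahedral, although both factors are.
\end{corollary}

\begin{proof}
Let $M$ and $T$ be as in Example~\ref{e:plane} and put $X=\Free(M)$. Then $\Free(T,X)=\Free(T)\pten\Free(M)$ is not octahedral. By Theorem~\ref{t:main} and Remark~\ref{r:countable}, it suffices to show that $X$ has no one-dimensional $L$-summand.

The space $M$ is complete and the triangle inequality is strict for any three distinct points. Hence every molecule is an extreme point of $B_X$ \cite[Theorem 1.1]{ap}. If $X=\Real x\oplus_1W$ with $\norm{x}=1$, then every molecule other than $\pm x$ lies in $W$. But each molecule is a linear combination of two others, obtained by inserting a third point. So all molecules lie in $W$, which is absurd.
\end{proof}

\section{Banach spaces for which the LTP is also necessary}\label{s:converse}

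The space $\Free(M,X)$ can be octahedral without $M$ having the LTP, even for a reflexive $X$. The condition which prevents this is the following.
\begin{itemize}
\item[$(*)$] For every $\varepsilon>0$ there are $0<\delta<1$ and a finite set $A\subset B_{X^*}$ such that each $x\in S_X$ admits $y\in A$ with $\norm{y+y'}>2-\varepsilon$ for all $y'\in S(x,\delta)$.
\end{itemize}
Every finite-dimensional space satisfies $(*)$: take an $\frac\varepsilon2$-net of $S_{X^*}$ and $\delta<\frac\varepsilon2$. On the other hand, the vectors $x=(0,e_k)$ with $k$ large show that $\Real\oplus_1\ell_2$ does not.

By a \emph{point of continuity} of $B_{X^*}$ we mean a point with relative weak$^*$ neighbourhoods of arbitrarily small diameter. If $X$ is reflexive, then $B_{X^*}$ is the norm-closed convex hull of its strongly exposed points, and so of its points of continuity.

\begin{theorem}\label{t:range}
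For a Banach space $X$ consider the following assertions:
\begin{enumerate}
\item\label{range1} For every metric space $M$, the space $\Free(M,X)$ is octahedral if and only if $M$ has the LTP.
\item\label{range2} $X$ has a one-dimensional $L$-summand and satisfies $(*)$.
\end{enumerate}
Then {\rm(\ref{range1})} implies {\rm(\ref{range2})}. The two are equivalent if $B_{X^*}$ is the norm-closed convex hull of its points of continuity, in particular if $X$ is reflexive. For finite-dimensional $X$, assertion {\rm(\ref{range1})} holds if and only if $X$ has a one-dimensional $L$-summand.
\end{theorem}

\begin{proof}
(\ref{range1}) $\Rightarrow$ (\ref{range2}): A two-point space fails the LTP, so Theorem~\ref{t:main} provides the $L$-summand. Suppose that $(*)$ fails for some $0<\varepsilon\leq1$, and put $\rho=1-\varepsilon/2$. Let $K=\{a,b,u,v\}$, where $d(a,u)=d(b,v)=\rho$ and the other non-zero distances are $1$. Let $M$ consist of countably many copies $\{a,b,u_k,v_k\}$ of $K$ glued along $\{a,b\}$.

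The space $M$ fails the LTP for $N=\{a,b\}$. Indeed,
\[
d(a,u_k)+d(b,v_k)=d(a,b)+d(u_k,v_k)-\varepsilon.
\]
Every other two-point subset of $M$ can be written as $\{w,w'\}$ in such a way that $d(w,w')=d(w,q)+d(q,w')$ for some $q\in N\setminus\{w\}$. If $p$ is the other point of $N$, then
\[
d(p,w)+d(q,w')\leq1+d(w,w')-d(w,q)\leq d(p,q)+d(w,w')-\rho.
\]
Since $M$ is bounded, the LTP fails.

Now take non-empty open sets $U_1,\ldots,U_n\subset\Ball(M)$, maps $f_i\in U_i$ and $0<\delta<1$. Put $y_i=f_i(b)-f_i(a)$. By the choice of $\varepsilon$, there are $x\in S_X$ and $y_i'\in S(x,\delta)$ with $\norm{y_i+y_i'}\leq2\rho$ for all $i$. Define $g_i=f_i$ outside $\{u_k,v_k\}$ and
\[
g_i(u_k)=\tfrac12(f_i(a)+f_i(b)+y_i'),\qquad g_i(v_k)=\tfrac12(f_i(a)+f_i(b)-y_i').
\]
The increments of $g_i$ on the two pairs of length $\rho$ in this copy are $\pm\frac12(y_i+y_i')$. On the other four pairs they are $\pm y_i$, $\pm y_i'$ or $\pm\frac12(y_i-y_i')$. Hence $g_i$ is $1$-Lipschitz by Lemma~\ref{l:glue}(\ref{glue1}), and $g_i\in U_i$ if $k$ is large. As $g_i(u_k)-g_i(v_k)=y_i'$, the pair $(u_k,v_k)$ is not $\delta$-blocked. By Lemma~\ref{l:block}, $\Free(M,X)$ is octahedral, contrary to (\ref{range1}).

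(\ref{range2}) $\Rightarrow$ (\ref{range1}), under the assumption on $B_{X^*}$: The LTP is sufficient by Theorem~\ref{t:main}. Suppose that $M$ fails it. Then there are a finite $N\subset M$ and $\varepsilon>0$ such that for all $u\neq v$ some $p,q\in N$, necessarily distinct, satisfy
\begin{equation}\label{eq:fail}
d(p,u)+d(q,v)<(1-\varepsilon)(d(p,q)+d(u,v)).
\end{equation}
Take $\delta$ and $A$ from $(*)$ for $\varepsilon/3$. Choose a finite set $D$ of points of continuity whose convex hull is within $\varepsilon/3$ of each point of $A$. For $w\in D$, let $O_w$ be a relatively weak$^*$ open neighbourhood of $w$ in $B_{X^*}$ of diameter at most $\varepsilon/3$. The sets
\[
U_{p,q,w}=\Big\{g\in\Ball(M):\frac{g(q)-g(p)}{d(p,q)}\in O_w\Big\}\qquad(p\neq q\in N,\ w\in D)
\]
are open, and $U_{p,q,w}$ contains $d(p,\cdot)w$. We show that they $\delta$-block every pair $(u,v)$.

Take $p,q$ as in \eqref{eq:fail}, fix $x\in S_X$, and let $y\in A$ be given by $(*)$. Separating $y+S(x,\delta)$ from the open ball of radius $2-\varepsilon/3$, we get $\xi\in S_{X^{**}}$ which is at least $1-\varepsilon/3$ at $y$ and on $S(x,\delta)$. Some $w\in D$ has $\xi(w)\geq1-2\varepsilon/3$, and then $\xi\geq1-\varepsilon$ on $O_w$. If some $g\in U_{p,q,w}$ satisfied $\pair{g(u)-g(v)}{x}>(1-\delta)d(u,v)$, we would obtain
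\[
(1-\varepsilon)(d(p,q)+d(u,v))\leq\xi\big(g(q)-g(p)+g(u)-g(v)\big)\leq d(p,u)+d(q,v),
\]
against \eqref{eq:fail}. So $\Free(M,X)$ is not octahedral, by Lemma~\ref{l:block}.
\end{proof}

\begin{remark}
We do not know an intrinsic description of the spaces satisfying (\ref{range1}) without the assumption on points of continuity. Theorem~\ref{t:main} needs no such assumption.
\end{remark}

\section{Metric spaces which work for every Banach space}\label{s:universal}

We now fix $M$ and let $X$ vary. In \cite[Theorem 3.1]{pr} the LTP is shown to be equivalent to the possibility of modifying each Lipschitz function, away from a finite set, so that it becomes steep on a common pair. What is needed for all $X$ is a symmetric modification which depends linearly on the function.

\begin{theorem}\label{t:universal}
For a pointed metric space $M$ the following are equivalent:
\begin{enumerate}
\item\label{univ1} $\Free(M,X)$ is octahedral for every Banach space $X$.
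\item\label{univ2} For all finite sets $N\subset M$ and $F\subset\Lip(M)$ and every $\varepsilon>0$, there are a linear operator $\Lambda$ on $\Lip(M)$ and $h\in\Lip(M)$ with $\norm{h}>1-\varepsilon$ such that $\abs{\Lambda f-f}<\varepsilon$ on $N$ for all $f\in F$, and
\[
\norm{\Lambda f\pm h}\leq1\qquad\text{for all }f\in B_{\Lip(M)}.
\]
\end{enumerate}
\end{theorem}

Notice that if $F$ contains $f_0=d(\cdot,0)$, then $\abs{h}\leq f_0-\Lambda f_0<\varepsilon$ on $N$.

\begin{proof}
Put $Y=\Lip(M)$. We identify $\Ball(M)$ with the set of linear contractions $T:X\to Y$, with the topology generated by the functions $T\mapsto(Tx)(p)$.

(\ref{univ2}) $\Rightarrow$ (\ref{univ1}): Take non-empty open sets $U_1,\ldots,U_n\subset\Ball(M)$, operators $T_i\in U_i$ and $0<\delta<1$. Choose finite sets $N\subset M$ and $E\subset B_X$, and $0<\varepsilon<\delta/2$, such that $U_i$ contains every contraction $S$ with $\abs{Sx-T_ix}<2\varepsilon$ on $N$ for all $x\in E$. Apply (\ref{univ2}) to the set $F$ formed by $f_0$ and the functions $T_ix$ with $x\in E$. Fix $x_0\in S_X$ and $y_0\in S_{X^*}$ with $\pair{y_0}{x_0}=1$, and define
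\[
S_ix=\Lambda T_ix+\pair{y_0}{x}h.
\]
By convexity $S_i$ is a contraction, and so $S_i\in U_i$. Choose $u\neq v$ with $h(u)-h(v)>(1-\varepsilon)d(u,v)$. Then $\abs{\Lambda f(u)-\Lambda f(v)}<\varepsilon d(u,v)$ for all $f\in B_Y$. Hence
\[
(S_ix_0)(u)-(S_ix_0)(v)>(1-\delta)d(u,v)
\]
for every $i$. Thus $(u,v)$ is not $\delta$-blocked, and Lemma~\ref{l:block} applies.

(\ref{univ1}) $\Rightarrow$ (\ref{univ2}): Choose $1<s<\infty$ and $0<\delta<\frac12$ such that $c=2^{-1/s}$ satisfies $c(1-2\delta)>1-\varepsilon$, and $(1-c)\abs{f}<\varepsilon/2$ on $N$ for all $f\in F$. Take $n$ with $n^{-1/s}<\delta$. Let $X=\ell_s^n(Y)$, and let $J_i:Y\to X$ be the embedding onto the $i$-th coordinate. The set $U_i$ of the contractions $S:X\to Y$ with $\abs{SJ_if-f}<\varepsilon/2$ on $N$ for all $f\in F$ is open, and it contains the $i$-th coordinate projection.

By Lemma~\ref{l:block}, there are $x=(x_1,\ldots,x_n)\in S_X$ and $S_i\in U_i$ with $\norm{S_ix}>1-\delta$ for every $i$. Fix $i$ with $\norm{x_i}\leq n^{-1/s}$ and put
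\[
\Lambda=cS_iJ_i,\qquad h=cS_i(x-J_ix_i).
\]
Then $\norm{h}>c(1-2\delta)>1-\varepsilon$, and $\abs{\Lambda f-f}<\varepsilon$ on $N$ for $f\in F$. Finally, $\norm{J_if\pm(x-J_ix_i)}\leq2^{1/s}$ for $f\in B_Y$, which gives $\norm{\Lambda f\pm h}\leq1$.
\end{proof}

All infinite subsets of $\Real$-trees and of $\ell_1$ have the LTP \cite{pr}. The next example shows that even these classes contain spaces which do not work for every $X$.

\begin{example}
Let $M=\{0,1,2,\ldots\}$ with all non-zero distances equal to $1$. We show that it fails (\ref{univ2}). Take $N=\{1,2,3\}$, $F=\{f_0,\chi_{\{1\}},\chi_{\{2\}},\chi_{\{3\}}\}$ and $\varepsilon=\frac1{16}$, and suppose that $\Lambda$ and $h$ exist. For $k\in N$ and $u\notin N$ we have
\[
\Lambda\chi_{\{k\}}(k)-\Lambda\chi_{\{k\}}(u)+\abs{h(k)-h(u)}\leq1,
\]
so $\abs{h(u)}\leq\Lambda\chi_{\{k\}}(u)+2\varepsilon$. Summing over $k$ and using $\Lambda\chi_N(u)\leq1$, we get $\abs{h}\leq\frac13+2\varepsilon$ on $M$. Hence $\norm{h}\leq\frac23+4\varepsilon<1-\varepsilon$, a contradiction.

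If we add to $M$ one point at distance $\frac12$ from all the others, the free space becomes $\ell_1$. The enlarged space is still bounded and uniformly discrete, and it satisfies (\ref{univ1}), since $\ell_1(X)$ is always octahedral.
\end{example}

\end{document}
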